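\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HC}{{\rm HC}}
\newcommand{\dist}{\mathop{\rm dist}}
\renewcommand{\phi}{\varphi}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{Constants in the boxing inequality for Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $m>0$ a compact set $X$ of nonzero Hausdorff content $\HC_m(X)$ in a Banach space can be homotoped into a $(\lceil m\rceil-1)$-dimensional complex along segments of length at most $(m+2)\HC_m^{1/m}(X)$, so that the image of the homotopy has content at most $(4m+10)^m\HC_m(X)$. The constant previously known in the second estimate, due to Avvakumov and Nabutovsky, exceeds $e^{m!}$ for integer $m\geq 2$.

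Avvakumov and Nabutovsky conjectured that the first constant can be made independent of $m$. We disprove this conjecture: the constant must grow at least like $\log m/\log\log m$. The examples are projective spaces embedded in $\ell^N_\infty$, and the lower bound holds even for their filling radii.

For domains in finite-dimensional normed spaces we prove the conjectured exponential bound $\HC_m(\Omega)\leq 16\cdot 14^m\HC_m(\partial\Omega)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hausdorff content}

Let $X$ be a subset of a Banach space $B$, and let $m>0$ be real. The Hausdorff content $\HC_m(X)$ is the infimum of the sums $\sum_l r_l^m$, where $r_l$ are the radii of a collection of balls in $B$ that covers $X$. Open and closed balls give the same value, and finite collections suffice when $X$ is compact. We write $D(x,r)$ for the closed ball with center $x$ and radius $r$.

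Gustin's boxing inequality ([G]) bounds $\HC_n$ of a bounded domain in $\R^{n+1}$ in terms of the size of its boundary. S. Avvakumov and A. Nabutovsky ([AN]) extended it to all exponents, all codimensions and all Banach spaces, using the following notion.

\begin{definition}[{[LLNR], [AN]}]
An \emph{$m$-filling} of a compact set $X\subset B$ is a triple $(K,\phi,H)$. Here $K\subset B$ is a finite simplicial complex of dimension at most $\lceil m\rceil-1$, the map $\phi:X\to K$ is Lipschitz, and $H:X\times[0,1]\to B$ is a Lipschitz homotopy from the inclusion of $X$ to $\phi$.
\end{definition}

Their main result ([AN], Theorem 1.5) provides constants $c_1(m)$, $c_2(m)$ such that every compact $X$ with $\HC_m(X)\neq 0$ has an $m$-filling satisfying
\begin{align}
{\rm length}\, H(\{x\}\times[0,1])&\leq c_1(m)\HC_m^{1/m}(X)\quad\text{for all } x\in X,\label{eq:c1}\\
\HC_m(H(X\times[0,1]))&\leq c_2(m)\HC_m(X).\label{eq:c2}
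\end{align}
Their constants come from a recurrence in which $c_2(m)\geq c_2(m-1)^m$, and $c_2(m)>e^{m!}$ for integer $m\geq 2$. Conjecture 1.6 of [AN] has two parts:

\smallskip\noindent
(1) $c_1(m)$ can be chosen independent of $m$;

\noindent
(2) $c_2(m)$ can be chosen equal to $c^m$ for an absolute constant $c$.

\subsection{Main results}

Our first theorem makes both $c_1(m)$ and $c_2(m)^{1/m}$ linear in $m$.

\begin{theorem}\label{thm:upper}{\bf (Boxing inequality with linear constants).}
Let $m>0$, $k=\lceil m\rceil$ and $A>2(k!)^{1/k}$. Every compact subset $X$ of a Banach space with $\HC_m(X)\neq 0$ has an $m$-filling $(K,\phi,H)$ such that:

\smallskip\noindent
(1) The trajectory of each $x\in X$ is the segment from $x$ to $\phi(x)$, and
$$\Vert\phi(x)-x\Vert\leq A\,\HC_m^{1/m}(X);$$

\noindent
(2) $\HC_m(H(X\times[0,1]))\leq (4A+2)^m\HC_m(X)$.

\smallskip\noindent
In particular, \eqref{eq:c1} and \eqref{eq:c2} hold with
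$$c_1(m)=m+2,\qquad c_2(m)=(4m+10)^m.$$
If $\HC_m(X)=0$, the left-hand sides in (1) and (2) can simultaneously be made smaller than any given $\delta>0$.
\end{theorem}

The choice $A=m+2$ is allowed because $2(k!)^{1/k}\leq k+1<m+2$. For large $m$ one can take $A=(2/e+o(1))m$.

\begin{corollary}\label{cor:cycles}
Let $X$ be a compact subset of a Banach space with $\HC_m(X)\neq 0$. There is a compact set $W\supset X$, lying within distance $(m+2)\HC_m^{1/m}(X)$ of $X$, such that $\HC_m(W)\leq(4m+10)^m\HC_m(X)$ and every singular cycle in $X$ of dimension at least $m$ bounds in $W$.
\end{corollary}

Our second theorem shows that part (1) of the conjecture is false.

\begin{theorem}\label{thm:lower}{\bf (There is no dimension-free bound).}
For every sufficiently large real $m$ there is a smooth submanifold $M$ of a finite-dimensional space $\ell_\infty^{N}$, diffeomorphic to $\R P^{\lceil m\rceil}$, whose fundamental class mod $2$ does not vanish in the open neighborhood of $M$ of radius
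$$\frac{\log m}{13\log\log m}\,\HC_m^{1/m}(M).$$
For every $m$-filling of $M$, the map $\phi$ moves some point by at least this distance. Consequently, any constant for which \eqref{eq:c1} holds satisfies
$$c_1(m)\geq\frac{\log m}{13\log\log m}.$$
\end{theorem}

Part (1) remains false if $K$ is allowed to have dimension $Cm$, or even $m^{1+o(1)}$; see the remark at the end of Section 3.

In the setting of Gustin's inequality, on the other hand, the constants behave as conjectured. The next theorem sharpens Theorem 1.2 of [AN].

\begin{theorem}\label{thm:domains}{\bf (Boxing inequality for domains).}
Let $\Omega$ be a nonempty bounded open set in a normed space of dimension $n+1$, and let $0<m\leq n$. Then
$$\HC_m(\Omega)\leq 16\cdot 14^m\,\HC_m(\partial\Omega),$$
and $\dist(x,\partial\Omega)\leq 6\,(16\,\HC_m(\partial\Omega))^{1/m}$ for every $x\in\Omega$.
\end{theorem}

We leave two questions open. We do not determine the order of the optimal $c_1(m)$ between $\log m/\log\log m$ and $m$. We also neither prove nor disprove part (2) of the conjecture for general compact sets.

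\subsection{Some historical remarks}

Estimates of the type \eqref{eq:c1} descend from M. Gromov's bound for the filling radius in terms of the volume ([Gr]). The version for Hausdorff content was first proven by Y. Liokumovich, B. Lishak, A. Nabutovsky and R. Rotman ([LLNR]). P. Papasoglu ([P]), developing an idea of L. Guth ([Gu]), found a short proof of the corresponding width inequality based on minimal separating sets. Nabutovsky ([N], Theorem 1.4) refined it and proved that for integer $m$ the $(m-1)$-dimensional Alexandrov width of a compact metric space $X$ is at most $4m\,\HC_m^{1/m}(X)$. So the linear order in Theorem \ref{thm:upper}(1) is due to him, and the main new point of that theorem is part (2).

One motivation for part (1) of the conjecture was that it would give Gromov's systolic inequality with a constant of the optimal order $\sqrt n$, in place of the constant $n$ obtained in [N]. Theorem \ref{thm:lower} closes this route. It does not disprove the $\sqrt n$ bound, which concerns Riemannian volume.

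Our examples are related to small triangulations of projective spaces. K. Adiprasito, S. Avvakumov and R. Karasev ([AAK]) triangulated $\R P^n$ with $\exp(O(\sqrt n\log n))$ vertices. After an improvement in [FPP], the minimal number was shown in [FHMNV] to be $\exp(\Theta(\sqrt n))$. In these results noncontractible loops are only required to have at least three edges. When they must have at least $s$ edges, [ABHK] gives the lower bound $\binom{n+\lfloor s/2\rfloor}{n}$ and the upper bound $s^n$ for the number of vertices. We need open coverings rather than triangulations, but their size must stay subexponential while $s$ tends to infinity.

\subsection{Some remarks about the proofs}

It is pointed out in [AN] that the method of [P] and [N] gives no control of the Lipschitz constant of $\phi$, and therefore does not seem to yield boxing inequalities. We use this method and do not control the Lipschitz constant either. Instead, we let the permitted size of the pieces vary from place to place, according to the local amount of content. The whole homotopy then stays inside a union of balls whose content is bounded by a Vitali argument.

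Several ingredients are borrowed. Working with one fixed covering is an idea from [LLNR]. Point-dependent radii appear, for Riemannian volume, in [N]. Minimal separating sets of vertices appear in [ABHK]. Estimating the content of a homotopy by that of the balls containing it is done in [AN].

For Theorem \ref{thm:lower} we cover a sphere by sets on each of which only a small fraction of the coordinates is nearly constant. We arrange that any $d$ consecutive sets of a chain have such a coordinate in common, and that this coordinate is far from zero. The starting point is the construction of [AAK], where the coordinates are divided into groups and one group is treated in full. We iterate this idea along a tree of depth $d$.

\section{Boxing inequality with linear constants}

\subsection{Plan of the proof}

Fix $m$, $k=\lceil m\rceil$ and $A>2(k!)^{1/k}$. Fix also a finite covering of $X$ by open balls $\beta_l$, $l\in I$, with centers $x_l$ and radii $r_l>0$, and put $V=\sum_l r_l^m$. We will construct an $m$-filling with straight trajectories such that
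\begin{equation}\label{eq:goal}
\Vert\phi(x)-x\Vert\leq AV^{1/m},\qquad \HC_m(H(X\times[0,1]))\leq(4A+2)^mV.
\end{equation}
Theorem \ref{thm:upper} follows by applying this with a slightly smaller $A$ and with $V$ sufficiently close to $\HC_m(X)$.

We first attach a ``good'' ball to each center $x_i$. Next we divide the balls $\beta_l$ into $k$ classes, so that each connected cluster of balls of one class lies in a good ball. Finally we map $X$ to the nerve of the clusters.

\subsection{Good balls}

For $i\in I$ and $t\geq 0$ put
$$J_i(t)=\{l\in I:\ \Vert x_l-x_i\Vert-r_l\leq t\},\qquad \mu_i(t)=\sum_{l\in J_i(t)}r_l^m.$$
The function $\mu_i$ is nondecreasing, and $r_i^m\leq\mu_i\leq V$. Hence
$$\rho_i=\inf\{t>0:\ \mu_i(t)\leq (t/A)^m\}$$
satisfies $Ar_i\leq\rho_i\leq AV^{1/m}$. For $0<t<\rho_i$ we have $\mu_i(\rho_i)\geq\mu_i(t)>(t/A)^m$. There are also numbers $t\geq\rho_i$, arbitrarily close to $\rho_i$, with $\mu_i(\rho_i)\leq\mu_i(t)\leq(t/A)^m$. Therefore
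\begin{equation}\label{eq:good}
\mu_i(\rho_i)=(\rho_i/A)^m,\qquad\text{and so}\quad r_l\leq\rho_i/A\ \text{ for all } l\in J_i(\rho_i).
\end{equation}
We call the balls $D(x_i,\rho_i)$ \emph{good}.

\begin{lemma}\label{lem:vitali}
$\HC_m\big(\bigcup_{i\in I}D(x_i,2\rho_i)\big)\leq(4A+2)^mV$.
\end{lemma}

\begin{proof}
Go through the indices in order of nonincreasing $\rho_i$. Select $i$ if $J_i(\rho_i)$ is disjoint from $J_a(\rho_a)$ for all previously selected $a$. By disjointness and \eqref{eq:good}, the sum of $\rho_a^m$ over the selected indices is at most $A^mV$.

For every $i$ there are a selected $a$ with $\rho_a\geq\rho_i$ and an index $l\in J_i(\rho_i)\cap J_a(\rho_a)$. Then
$$\Vert x_i-x_a\Vert\leq\rho_i+\rho_a+2r_l\leq(2+2/A)\rho_a.$$
So the balls $D(x_a,(4+2/A)\rho_a)$ with selected $a$ cover all the balls $D(x_i,2\rho_i)$.
\end{proof}

\subsection{Minimal separating subcollections}

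Make $I$ into a graph by joining $l$ and $l'$ when $\beta_l\cap\beta_{l'}\neq\emptyset$. Call $E\subset I$ \emph{scattered} if, for each connected component $C$ of the subgraph induced on $E$, the union $\bigcup_{l\in C}\beta_l$ lies in some good ball. The empty set is scattered, and so is every subset of a scattered set.

\begin{lemma}\label{lem:colors}
$I$ is a disjoint union of $k$ scattered sets.
\end{lemma}

\begin{proof}
For $E\subset I$ and $0\leq j\leq k$ put $w_j(E)=\sum_{l\in E}r_l^{m-j}$. Define $I=I_0\supset I_1\supset\dots\supset I_k$ inductively: $I_{j+1}$ minimizes $w_{j+1}$ among the subsets of $I_j$ whose complement in $I_j$ is scattered. There are finitely many such subsets, and $I_j$ is one of them. It suffices to prove that $I_k=\emptyset$.

Fix $i\in I$ and put $V_j(t)=w_j(I_j\cap J_i(t))$. We claim that
\begin{equation}\label{eq:coarea}
\int_0^TV_{j+1}(t)\,dt\leq 2V_j(T)\qquad\text{for } 0\leq T\leq\rho_i,\quad 0\leq j<k.
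\end{equation}
For $t\in[0,\rho_i]$ let
$$\Sigma(t)=\{l\in I:\ \Vert x_l-x_i\Vert-r_l\leq t\leq\Vert x_l-x_i\Vert+r_l\}\subset J_i(t),$$
and consider the set
$$I'=(I_{j+1}\setminus J_i(t))\cup(I_j\cap\Sigma(t)).$$
The indices $l\in I_j\setminus I'$ are of two kinds. If $l\in J_i(t)$, then $l\notin\Sigma(t)$, and so $\beta_l\subset D(x_i,t)$. If $l\notin J_i(t)$, then $\beta_l$ is disjoint from $D(x_i,t)$ and $l\in I_j\setminus I_{j+1}$. No edge joins indices of different kinds. The balls of the first kind lie in the good ball $D(x_i,\rho_i)$, and the indices of the second kind form a subset of a scattered set. Thus $I_j\setminus I'$ is scattered.

By minimality $w_{j+1}(I_{j+1})\leq w_{j+1}(I')$, which means that
$$V_{j+1}(t)\leq w_{j+1}(I_j\cap\Sigma(t)).$$
Integrate over $t\in[0,T]$. Only indices $l\in I_j\cap J_i(T)$ contribute to the right-hand side. Each of them lies in $\Sigma(t)$ for an interval of values of $t$ of length at most $2r_l$, and so contributes at most $2r_l\cdot r_l^{m-j-1}$. This proves \eqref{eq:coarea}.

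Suppose that $i\in I_k$. Since $i\in J_i(t)$ for all $t\geq 0$ and $m-k\leq 0$, \eqref{eq:good} gives $V_k(t)\geq r_i^{m-k}\geq(\rho_i/A)^{m-k}$. Applying \eqref{eq:coarea} $k$ times, we obtain
$$\Big(\frac{\rho_i}{A}\Big)^m=V_0(\rho_i)\geq\Big(\frac{\rho_i}{A}\Big)^{m-k}\frac{\rho_i^k}{2^kk!}.$$
Hence $A^k\leq 2^kk!$, contrary to the choice of $A$.
\end{proof}

\subsection{End of the proof}

For each component $C$ of each of the $k$ scattered sets form the open set $U=\bigcup_{l\in C}\beta_l$. These sets cover $X$. Those coming from one scattered set are disjoint, so every point lies in at most $k$ of them. For each $U$ choose a good ball containing it, and let $p_U$ be the center of that ball. For $x\in X$ put
$$\phi(x)=\frac{\sum_U\dist(x,B\setminus U)\,p_U}{\sum_U\dist(x,B\setminus U)},\qquad H(x,t)=(1-t)x+t\phi(x).$$
The denominator is bounded away from zero on the compact set $X$, so $\phi$ and $H$ are Lipschitz.

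Let $K$ be the union, over $x\in X$, of the convex hulls of the sets $\{p_U:x\in U\}$. This is a finite union of convex polytopes of dimension at most $k-1$ in a finite-dimensional subspace. It can therefore be triangulated as a finite complex of dimension at most $k-1$, and it contains $\phi(X)$.

Given $x\in X$, let $D(x_i,\rho_i)$ be the largest of the good balls chosen for the sets $U$ containing $x$. Then $\Vert p_U-x\Vert\leq\rho_i$ for all these $U$. So the convex hull of $x$ and these points $p_U$ lies in
$$D(x,\rho_i)\subset D(x_i,2\rho_i).$$
Now \eqref{eq:goal} follows from $\rho_i\leq AV^{1/m}$ and Lemma \ref{lem:vitali}. This proves Theorem \ref{thm:upper}.

The same inclusion gives the two estimates of Corollary \ref{cor:cycles} for the set $W=H(X\times[0,1])\cup K$. A cycle in $X$ is homologous in $W$ to its image under $\phi$. If its dimension is at least $m$, this image bounds in $K$, because $\dim K<m$. This proves the corollary.

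\section{Projective spaces with small content and large filling radius}

We deduce Theorem \ref{thm:lower} from the following statement.

\begin{theorem}\label{thm:example}
Let $d\geq 7$, $g\geq 2$ and $1\leq n<g^d$ be integers. There is a smooth submanifold $M$ of a finite-dimensional $\ell_\infty$ space, diffeomorphic to $\R P^n$, such that:

\smallskip\noindent
(1) $M$ is covered by at most $(7dg)^{2dg^{d-1}}$ closed balls of radius $1$;

\noindent
(2) The fundamental class of $M$ mod $2$ is nonzero in the open $(\frac d6-1)$-neighborhood of $M$.
\end{theorem}

\subsection{Plan of the proof}

We first cover a sphere of dimension $g^d-1$ by few open sets, so that no chain of $d$ of them joins a point to its antipode. We then use distances in the intersection graph of the covering to map the projective space into an $\ell_\infty$ space. Finally we show that the double covering of the projective space extends to a large neighborhood of the image. The last step is a variant of Gromov's proof that the systole of an essential manifold is at most six times its filling radius ([Gr], Lemma 1.2.B).

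\subsection{Construction and properties of the covering}

Consider the words of length at most $d$ in the alphabet $\{1,\dots,g\}$. Words of length $d$ are called \emph{leaves}. The other words, including the empty one, are called \emph{inner}; there are at most $2g^{d-1}$ of them. The \emph{children} of an inner word are its $g$ extensions by one letter.

Index the coordinates of $\R^{g^d}$ by the leaves, and let
$$S=\{x\in\R^{g^d}:\ \max_j|x_j|=1\}.$$
For a word $v$ let $M_v(x)$ be the maximum of $|x_j|$ over the leaves $j$ that begin with $v$.

For $z\in S$ and an inner word $v$, let $c_z(v)$ be the first child $u$ of $v$ with $M_u(z)=M_v(z)$. Let $F(z)$ be the set of leaves that begin with $c_z(v)$ for at least one inner word $v$. The inner words of any given length account for exactly $g^{d-1}$ leaves, so
$$|F(z)|\leq dg^{d-1}.$$
Put $\eta=\frac1{3d}$, and let $U(z)$ be the set of all $x\in S$ such that
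\begin{align*}
|M_v(x)-M_v(z)|&<\eta\quad\text{for all inner words } v,\\
|x_j-z_j|&<\eta\quad\text{for all } j\in F(z).
\end{align*}
This is an open neighborhood of $z$ in $S$, and $U(-z)=-U(z)$.

\begin{lemma}\label{lem:count}
$S$ is covered by at most $(7dg)^{2dg^{d-1}}$ of the sets $U(z)$.
\end{lemma}

\begin{proof}
Define the \emph{type} of $z$ to consist of the function $c_z$, the integers $\lfloor M_v(z)/\eta\rfloor$ for inner $v$, and the integers $\lfloor z_j/\eta\rfloor$ for $j\in F(z)$. Note that $c_z$ determines $F(z)$. If $x$ and $z$ have the same type, then $x\in U(z)$. So it is enough to take one point of each type. The number of types is at most
$$\big(g(3d+1)\big)^{2g^{d-1}}(6d+1)^{dg^{d-1}}\leq(7dg)^{2dg^{d-1}}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:chain}
Let $x^0,\dots,x^d$ and $z^1,\dots,z^d$ be points of $S$ such that $x^{i-1},x^i\in U(z^i)$ for $i=1,\dots,d$. Then $x^d\neq-x^0$.
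\end{lemma}

\begin{proof}
We build a leaf by letting the $i$th set of the chain choose the $i$th letter. Let $v_0$ be the empty word, and let $v_i=c_{z^i}(v_{i-1})$ for $i=1,\dots,d$. Then $j=v_d$ is a leaf.

Every leaf that begins with $v_i$ belongs to $F(z^i)$. Therefore
$$M_{v_i}(x^i)>M_{v_i}(z^i)-\eta=M_{v_{i-1}}(z^i)-\eta>M_{v_{i-1}}(x^{i-1})-2\eta.$$
Since $M_{v_0}(x^0)=1$, we get
$$|x^d_j|=M_{v_d}(x^d)>1-2d\eta=\tfrac13.$$

The leaf $j$ begins with each $v_i$, so it belongs to each $F(z^i)$. Hence $|x^i_j-x^{i-1}_j|<2\eta$ for all $i$, and $|x^d_j-x^0_j|<\frac23$. If we had $x^d=-x^0$, this difference would equal $2|x^d_j|>\frac23$.
\end{proof}

The lemma also applies to shorter chains, since one can repeat the last point and the last set.

Let $U_1,\dots,U_N$ be a covering as in Lemma \ref{lem:count}, and put $U_{-a}=-U_a$. Consider the graph with vertices $\pm1,\dots,\pm N$, in which distinct $a$ and $b$ are adjacent when $U_a\cap U_b\neq\emptyset$. It is connected because $S$ is connected. Denote its path metric by $\Delta$. The map $a\mapsto-a$ is an isometry of $\Delta$, and
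\begin{equation}\label{eq:antipodes}
\Delta(a,-a)>d\quad\text{for all } a.
\end{equation}
Indeed, let $a=a_0,a_1,\dots,a_s=-a$ be a path. Choose $x^i\in U_{a_i}\cap U_{a_{i+1}}$ for $0\leq i<s$, and put $x^s=-x^0\in U_{a_s}$. Then $x^{i-1},x^i\in U_{a_i}$ for $i=1,\dots,s$, so $s>d$ by Lemma \ref{lem:chain}.

\subsection{Proof of Theorem \ref{thm:example}}

The function $\bar\Delta(a,b)=\min\{\Delta(a,b),\Delta(a,-b)\}$ satisfies the triangle inequality. Hence the points
$$q_a=(\bar\Delta(a,1),\dots,\bar\Delta(a,N))\in\ell^N_\infty$$
satisfy $q_{-a}=q_a$ and $\Vert q_a-q_b\Vert=\bar\Delta(a,b)$.

Let $S^n$ be the round unit sphere in an $(n+1)$-dimensional subspace of $\R^{g^d}$. Pull the covering $\{U_a\}$ back to $S^n$ by the radial projection, and choose a smooth partition of unity $\{\psi_a\}$ subordinate to it. Replacing $\psi_a(x)$ by $\frac12(\psi_a(x)+\psi_{-a}(-x))$, we may assume that $\psi_{-a}(-x)=\psi_a(x)$. The map
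$$f:S^n\to\ell^N_\infty,\qquad f(x)=\sum_a\psi_a(x)q_a,$$
is even, and so it descends to a smooth map $\bar f$ of $\R P^n$. Any two indices with $\psi_a(x)>0$ are at $\Delta$-distance at most $1$. Thus
\begin{equation}\label{eq:close}
\Vert f(x)-q_a\Vert\leq 1\quad\text{whenever }\psi_a(x)>0.
\end{equation}

Take a smooth embedding $\iota:\R P^n\to[-1,1]^{2n+1}$, and let $M\subset\ell_\infty^{N+2n+1}$ be the image of the embedding $(\bar f,\iota)$. By \eqref{eq:close}, $M$ is covered by the $N$ closed unit balls centered at the points $(q_a,0)$. This proves (1).

Let $W\subset\ell^N_\infty$ be the union of the open balls of radius $d/6$ centered at the points $q_a$. The coordinate projection maps the open $(\frac d6-1)$-neighborhood of $M$ into $W$. To prove (2), it therefore suffices to show that $\bar f_*[\R P^n]\neq 0$ in $H_n(W;\Z_2)$.

Let $e_1,\dots,e_N$ be the standard basis of $\R^N$, and put $e_{-b}=-e_b$. For $p\in W$ let $\lambda_b(p)=\max\{0,\frac d6-\Vert p-q_b\Vert\}$. On the open set $\{\lambda_a>0\}$ define the continuous map
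$$h_a(p)=\sum_{b:\ \Delta(a,b)<d/3}\lambda_b(p)\,e_b,$$
where $b$ ranges over $\pm1,\dots,\pm N$. Clearly $h_{-a}=-h_a$.

If $\lambda_a(p)>0$ and $\lambda_b(p)>0$, then $\bar\Delta(a,b)<d/3$. By \eqref{eq:antipodes}, exactly one of $b$ and $-b$ then occurs in the sum. In particular $h_a(p)\neq 0$. Moreover,
\begin{equation}\label{eq:agree}
h_a(p)=h_{a'}(p)\quad\text{if }\lambda_a(p)>0,\ \lambda_{a'}(p)>0\text{ and }\Delta(a,a')<d/3.
\end{equation}
Otherwise some $b$ would satisfy $\Delta(a,b)<d/3$ and $\Delta(a',-b)<d/3$. This would give $\Delta(b,-b)<d$, contradicting \eqref{eq:antipodes}.

If $\lambda_a(p)$ and $\lambda_{a'}(p)$ are positive, then \eqref{eq:agree} applies to $a$ and one of $\pm a'$. So the line spanned by $h_a(p)$ does not depend on $a$, and we obtain a continuous map $h:W\to\R P^{N-1}$.

For $x\in S^n$ put $\tilde h(x)=h_a(f(x))$, where $a$ is any index with $\psi_a(x)>0$. Since $d\geq 7$, \eqref{eq:close} and \eqref{eq:agree} show that this is a well-defined continuous map $S^n\to\R^N\setminus\{0\}$. It is odd, because $\tilde h(-x)=h_{-a}(f(x))=-\tilde h(x)$, and it covers $h\circ\bar f$.

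Hence $h\circ\bar f$ pulls the standard double covering of $\R P^{N-1}$ back to that of $\R P^n$. So it pulls the generator $w$ of $H^1(\R P^{N-1};\Z_2)$ back to the generator of $H^1(\R P^n;\Z_2)$. It follows that $h^*(w^n)$ takes the value $1$ on $\bar f_*[\R P^n]$. This proves (2). \qed

\subsection{Proof of Theorem \ref{thm:lower} using Theorem \ref{thm:example}}

Let $n=\lceil m\rceil$, and let $d$ be the largest integer with $d^{2d}\leq n$. As $m\to\infty$,
$$d=\Big(\frac12+o(1)\Big)\frac{\log m}{\log\log m}.$$
Put $g=\lceil(n+1)^{1/d}\rceil$. Since $(n+1)^{1/d}\geq d^2$, we have $g\geq d^2$ and
$$n<g^d\leq(n+1)(1+d^{-2})^d\leq 2(n+1).$$
Let $M$ be given by Theorem \ref{thm:example}. Its content $\HC_m(M)$ is positive, since $\dim M\geq m$. The function $\log(7dg)/g$ decreases in $g$, and therefore
$$\log\HC_m(M)\leq 2d\,g^d\,\frac{\log(7dg)}{g}\leq 4(n+1)\frac{\log(7d^3)}{d}=o(m).$$
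Thus $\HC_m^{1/m}(M)\leq 1+o(1)$, and for all large $m$
$$\frac d6-1\geq\frac{\log m}{13\log\log m}\,\HC_m^{1/m}(M).$$
This proves the first assertion of the theorem.

Let $O$ be the open $(\frac d6-1)$-neighborhood of $M$. Suppose that a continuous map $\phi$ from $M$ to a finite complex $K$ of dimension less than $n$ moves every point by less than $\frac d6-1$. After subdividing $K$ finely and keeping only the closed simplices that meet $\phi(M)$, we may assume that $K\subset O$. The straight-line homotopy from the inclusion of $M$ to $\phi$ also lies in $O$. Since $H_n(K;\Z_2)=0$, the fundamental class of $M$ vanishes in $O$. This contradiction completes the proof. \qed

\medskip\noindent
{\bf Remark.} Fix $d\geq 7$, and take instead $g=\lfloor m^{2/(2d-1)}\rfloor$ and $n=g^d-1$. Then $g^{d-1}\log g=o(m)$, so again $\HC_m^{1/m}(M)\leq 1+o(1)$. Now $n>m^{1+\frac1{2d}}$ for large $m$. Hence, even if $K$ may have dimension up to $m^{1+\frac1{2d}}$, the constant in \eqref{eq:c1} is at least $\frac d6-1-o(1)$. As $d$ is arbitrary, no absolute constant works for complexes of dimension $m^{1+o(1)}$.

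\section{Boxing inequality for domains}

Here we prove Theorem \ref{thm:domains}. As in the classical proofs of Gustin's inequality, we use balls that are half filled by $\Omega$. To avoid any dependence on $n$, we take them inside affine subspaces of dimension $k+1$, where $k=\lceil m\rceil\leq n$.

Fix a finite covering of $\partial\Omega$ by open balls $\beta_l$ of radii $r_l$, and put $V=\sum_l r_l^m$.

\begin{lemma}\label{lem:chords}
For every $x\in\Omega$ there is $R=R(x)>0$ such that $D(x,R)$ meets $\partial\Omega$, and the set $J(x)=\{l:\beta_l\cap D(x,R)\neq\emptyset\}$ satisfies
$$\sum_{l\in J(x)}r_l^m\geq\frac1{16}\Big(\frac R6\Big)^m.$$
\end{lemma}

\begin{proof}
Let $P$ be a $(k+1)$-dimensional affine subspace through $x$. The fraction of the volume of $P\cap D(x,t)$ occupied by $\Omega$ is continuous in $t$. It equals $1$ for small $t$ and tends to $0$ as $t\to\infty$. Choose $R$ for which it equals $\frac12$, and let $Q=P\cap D(x,R)$.

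Let $u,v$ be independent uniformly distributed points of $Q$. With probability $\frac12$ exactly one of them lies in $\Omega$. In that case the segment $[u,v]$ meets $\partial\Omega$, and hence meets some $\beta_l$ with $l\in J(x)$. So it is enough to prove that for each $l$
\begin{equation}\label{eq:chord}
{\rm Prob}\big([u,v]\cap\beta_l\neq\emptyset\big)\leq 8(6\theta)^m,\qquad\text{where }\theta=r_l/R.
\end{equation}

We may assume that $\theta\leq\frac16$ and that $\beta_l\cap Q$ contains a point $y$. Choose $\lceil\frac1{2\theta}\rceil$ numbers $\tau\in[\frac12,1]$ so that every point of this interval is within $\theta/2$ of one of them. Suppose that the half of $[u,v]$ adjacent to $v$ meets $\beta_l$. Since $\Vert u-v\Vert\leq 2R$, one of the chosen numbers $\tau$ satisfies
$$\Vert(1-\tau)u+\tau v-y\Vert\leq 2r_l+\theta R=3r_l.$$
For fixed $u$ and $\tau$, this confines $v$ to a ball in $P$ of radius at most $6r_l$. That event has probability at most $(6\theta)^{k+1}$. The other half of the segment is treated symmetrically. So the probability in \eqref{eq:chord} is at most
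$$\Big(\frac1\theta+2\Big)(6\theta)^{k+1}=(6+12\theta)(6\theta)^k\leq 8(6\theta)^m.\qedhere$$
\end{proof}

Put $\sigma(x)=(\sum_{l\in J(x)}r_l^m)^{1/m}$. By the lemma,
\begin{equation}\label{eq:inradius}
\dist(x,\partial\Omega)\leq R(x)\leq 6\cdot16^{1/m}\sigma(x)\leq 6\,(16V)^{1/m}.
\end{equation}

There are only finitely many different sets $J(x)$, and all of them are nonempty. Choose points $y_1,y_2,\ldots\in\Omega$ successively, for as long as possible, so that $y_a$ maximizes $\sigma$ among the points $x$ for which $J(x)$ is disjoint from $J(y_1),\dots,J(y_{a-1})$. Then $\sum_a\sigma(y_a)^m\leq V$.

Given $x\in\Omega$, take the first $a$ such that $J(x)$ and $J(y_a)$ have a common element $l$. Then $\sigma(x)\leq\sigma(y_a)$ and $r_l\leq\sigma(y_a)$. Hence
$$\Vert x-y_a\Vert\leq R(x)+2r_l+R(y_a)\leq 14\cdot16^{1/m}\sigma(y_a).$$
Therefore $\HC_m(\Omega)\leq 16\cdot14^m\,V$. Letting $V$ tend to $\HC_m(\partial\Omega)$ here and in \eqref{eq:inradius} proves Theorem \ref{thm:domains}. \qed

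\begin{thebibliography}{FHMNV}

\bibitem[AAK]{AAK} K. Adiprasito, S. Avvakumov, R. Karasev, \emph{A subexponential size triangulation of $\R P^n$}, arXiv:2009.02703.

\bibitem[ABHK]{ABHK} S. Avvakumov, A. Balitskiy, A. Hubard, R. Karasev, \emph{Systolic inequalities for the number of vertices}, arXiv:2106.10429.

\bibitem[AN]{AN} S. Avvakumov, A. Nabutovsky, \emph{Boxing inequalities in Banach spaces and Riemannian manifolds}, arXiv:2304.02709.

\bibitem[FPP]{FPP} P. Frankl, J. Pach, D. P\'alv\"olgyi, \emph{Exchange properties of finite set-systems}, arXiv:2103.14358.

\bibitem[FHMNV]{FHMNV} F. Frick, K. Hosseini, E. Myzelev, A. Narnapatti, A. Vasileuski, \emph{A topological Figiel--Lindenstrauss--Milman theorem and its applications}, arXiv:2609.10402.

\bibitem[Gr]{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem[G]{G} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. 9 (1960), 229--239.

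\bibitem[Gu]{Gu} L. Guth, \emph{Systolic inequalities and minimal hypersurfaces}, Geom. Funct. Anal. 19 (2010), 1688--1692.

\bibitem[LLNR]{LLNR} Y. Liokumovich, B. Lishak, A. Nabutovsky, R. Rotman, \emph{Filling metric spaces}, arXiv:1905.06522.

\bibitem[N]{N} A. Nabutovsky, \emph{Linear bounds for constants in Gromov's systolic inequality and related results}, arXiv:1909.12225.

\bibitem[P]{P} P. Papasoglu, \emph{Uryson width and volume}, arXiv:1909.03738.

\end{thebibliography}

\end{document}
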